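\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qfpt}{\operatorname{qfpt}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{Hypersurfaces with quasi-$F$-pure threshold one.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami, Takagi and Yoshikawa ask whether a hypersurface with quasi-$F$-pure threshold one must be quasi-$F$-split. We show that the answer is negative in every characteristic $p>0$, even for normal hypersurfaces whose singular locus is a line. The examples are sums of monomials in separate variables, and their thresholds are found by counting carries in base $p$. We also show that the answer is positive for normal isolated singularities over a perfect field, in an effective form: if $\tau$ is the Tjurina number, then either the quasi-$F$-split height is at most $\tau+1$ and the threshold is one, or the height is infinite and the threshold is at most $1-p^{-\tau-1}$.
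\end{abstract}

\subjclass{13A35, 14B05, 14F30, 14G17}
\keywords{Quasi-$F$-splitting, quasi-$F$-pure thresholds, Witt vectors, Cartier operator}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $(A,\m)$ be the local ring of $k[x_1,\dots,x_d]$ at the origin. We choose a nonzero reduced polynomial $f\in\m$, and write $R=A/(f)$ and $D=\Spec R$. For any ring $S$ of characteristic $p$, we denote by $W_nS$ its ring of Witt vectors of length $n$. The Frobenius, the Verschiebung, the Teichm\"uller lift and the projection to the first component are written $F$, $V$, $[\cdot]$ and $\rho$.

\medskip

The classical way to measure the singularity of $f$ by Frobenius is the $F$-pure threshold $\fpt(f)\in(0,1]$ of Takagi and Watanabe \cite{TW}. Its largest value has a simple meaning. By Fedder's criterion \cite{Fe}, either $R$ is $F$-split and $\fpt(f)=1$, or $R$ is not $F$-split and $\fpt(f)\leq 1-\frac1p$.

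Yobuko \cite{Yo} introduced a weaker splitting condition. The ring $R$ is {\it $n$-quasi-$F$-split} if there is a $W_nR$-linear map $\phi:F_*W_nR\to R$ with $\phi\circ F=\rho$. The least such $n$ is the {\it height} of $R$, and $R$ is {\it quasi-$F$-split} when its height is finite. Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa extended the notion to pairs \cite{KTT}, and Tanaka, Witaszek and Yobuko to the iterates $F^e$ of Frobenius \cite{TWY}. Applied to the pairs $(\Spec A,tD)$, it gives the {\it quasi-$F$-pure threshold} $\qfpt(f)$, whose definition is recalled in the next section.

If $R$ is quasi-$F$-split, then $\qfpt(f)=1$. The converse is one of the open problems which close the survey of Kawakami, Takagi and Yoshikawa \cite{KTaY}:
\begin{center}
{\it does $\qfpt(f)=1$ imply that $R$ is quasi-$F$-split?}
\end{center}
The difficulty is that the length of the Witt vectors needed to split the pair may go to infinity as $t$ tends to $1$.

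The closest earlier result that we know is due to Takamatsu and Yoshikawa \cite{TY}. They obtain canonical fourfolds which are not quasi-$F$-split by adding a high power of a new variable to the equation of a supersingular quartic surface. Hypersurfaces of this shape are closely related to the pairs above with $t$ near $1$, so their examples point towards a positive answer.

\medskip

We answer the question, and show that the answer depends on the singular locus.
\begin{itemize}
\item[\it i/] It is negative in every characteristic. A counterexample is
$$x^p+sy^{p(p-1)}+z_1^{p-1}+\dots+z_{p-2}^{p-1}\quad (p\geq 3),\qquad x^2+sy^6+z_1^3\quad(p=2),$$
where $s$ is one of the variables. These hypersurfaces are normal, and singular along a line; see Theorem \ref{main}.
\item[\it ii/] It is positive when $d\geq3$ and the singularity is isolated. If $\tau$ is the Tjurina number of $f$, the inequality $\qfpt(f)>1-p^{-\tau-1}$ already forces $R$ to be quasi-$F$-split, of height at most $\tau+1$; see Theorem \ref{isol}.
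\end{itemize}
Both answers remain the same if the threshold is defined with all the iterates of Frobenius. The dimension of our examples grows with $p$, and we do not know whether there are counterexamples of bounded dimension for all primes.

\medskip

The proof of {\it i/} rests on a splitting criterion for sums of monomials. It is a Witt vector counterpart of the method of Hern\'andez \cite{He}, who reads the $F$-pure threshold of a diagonal polynomial from the first carry in an addition in base $p$. Here carries are allowed, provided they do not accumulate too fast. For $p\leq3$ our hypersurfaces are families of cones over the fibres of a quasi-elliptic fibration. It is known that fibres of this kind obstruct quasi-$F$-splitting \cite{KTY,Ba}; the new point is that the obstruction disappears as soon as $t<1$.

For {\it ii/} we use the description of quasi-$F$-splitting by the iterated logarithmic Cartier operator, from \cite{KTT}. We combine it with a linear dependence among the classes of the resulting forms. This is similar to the use of the maps $H^1(B_n\Omega^1)\to H^1(\Omega^1)$ in the study of K3 surfaces \cite{Ny,GK}.

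\medskip

Section \ref{witt} contains the definitions, and compares $R$ with the pairs for Witt vectors of a fixed length. The criterion for sums of monomials is proved in Section \ref{mono}. Sections \ref{nonisol} and \ref{isolsec} treat {\it i/} and {\it ii/}, and can be read independently of each other. In the last section we translate both results into statements about the hypersurfaces $w^m=f$.

\section{Divisorial Witt vectors.}
\label{witt}

In this section $f$ is arbitrary. We recall the splitting conditions in the form in which they will be used, that is, in terms of local cohomology.

Let $K$ be the fraction field of $A$. For $t\in\Q$ we set, as in \cite{KTT},
$$M_n(t)=\{(a_0,\dots,a_{n-1})\in W_nK,\ a_j\in f^{-\fl{p^jt}}A\}.$$
This is a $W_nA$-submodule of $W_nK$. The Frobenius, which raises each component to the power $p$, maps $M_n(t)$ to $M_n(pt)$. The projection $\rho$ maps it onto $M_1(t)=f^{-\fl{t}}A$. Local cohomology of $W_nA$-modules is computed by the \v{C}ech complex on $[x_1],\dots,[x_d]$, and inverting $[x_i]$ in $M_n(t)$ amounts to inverting $x_i$ in each component.

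\begin{defi}
Let $n,e\geq1$. We say that $(f,t)$ is {\rm $(n,e)$-split} if the kernel of
$$F^e:H^d_\m(M_n(t))\to H^d_\m(M_n(p^et))$$
is sent to zero by $\rho:H^d_\m(M_n(t))\to H^d_\m(M_1(t))$.
\end{defi}

For $0\leq t<1$, this is the local cohomology criterion for the pair $(\Spec A,tD)$ to be $n$-quasi-$F^e$-split (\cite{KTT} for $e=1$, \cite{TWY} in general). The same references give the criterion for an $F$-finite Gorenstein local ring $S$: it is $n$-quasi-$F^e$-split if and only if $\rho$ kills the kernel of $F^e$ on the top local cohomology of $W_nS$. For $e=1$ this is Yobuko's notion.

\begin{defi}
The quasi-$F$-pure threshold of $f$ is
$$\qfpt(f)=\sup\{t\in\Q\cap[0,1),\ (f,t)\mbox{ is $(n,1)$-split for some }n\}.$$
\end{defi}

\begin{rem}
One may ask instead that $(f,t)$ be $(n,e)$-split for every $e$, with $n$ depending on $e$ or not. This can only lower the supremum. Theorem \ref{main} is proved for the strongest of these conditions. In Theorem \ref{isol}, we deduce that $R$ is quasi-$F$-split from the weakest.
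\end{rem}

\begin{lem}
\label{basic}
The following properties hold.
\begin{itemize}
\item[i/] The pair $(f,t)$ is $(n,e)$-split if and only if $(f,t-1)$ is.
\item[ii/] Suppose $0\leq t'\leq t<1$ and $n'\geq n$. If $(f,t)$ is $(n,e)$-split, then $(f,t')$ is $(n',e)$-split.
\item[iii/] Let $0<\varepsilon\leq p^{-n}$ be rational. Then $(f,1-\varepsilon)$ is $(n,1)$-split if and only if $R$ is $n$-quasi-$F$-split.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication by $[f]$ on $M_n(t)$ and by $[f]^{p^e}$ on $M_n(p^et)$ proves {\it i/}. For {\it ii/}, use the natural map $M_{n'}(t')\to M_n(t)$, which commutes with $F^e$ and induces the identity of $A$ on first components.

For {\it iii/}, we may replace $1-\varepsilon$ by $-\varepsilon$. Both $M_n(-\varepsilon)$ and $M_n(-p\varepsilon)$ are equal to $J_n=\Ker(W_nA\to W_nR)$. The $V$-filtration shows that $H^{d-1}_\m(W_nA)=0$ and that $F$ is injective on $H^d_\m(W_nA)$, since both facts hold for $n=1$. In the exact sequence
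$$0\to H^{d-1}_\m(W_nR)\to H^d_\m(J_n)\to H^d_\m(W_nA),$$
the kernels of $F$ on the first two terms therefore coincide. This identification is compatible with $\rho$, and $H^{d-1}_\m(R)\to H^d_\m(J_1)$ is injective. The assertion follows.
\end{proof}

In particular $\qfpt(f)=1$ whenever $R$ is quasi-$F$-split.

\section{Sums of monomials.}
\label{mono}

Here we assume that $f=x^{u_1}+\dots+x^{u_h}$, with $u_i\in\Z_{\geq0}^d$, and that
\begin{equation}
\label{indep}
\mbox{the vectors }(u_i,1)\in\Z^{d+1}\mbox{ are linearly independent modulo }p.
\end{equation}
We shall prove that certain pairs $(f,t)$ are split by looking at one coefficient of the Witt vector $[f]^t$.

For a vector $a=(a_1,\dots,a_h)$ of nonnegative elements of $\Z[1/p]$, we write $|a|=\sum a_i$ and $u(a)=\sum a_iu_i$. The fractional part of a real number $y$ is denoted by $\{y\}\in[0,1)$.

\begin{defi}
Suppose $|a|<1$. For $j\geq1$, the $j$-th {\rm carry} of $a$ is the integer
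$$c_j(a)=\fl{p^j|a|}-\sum_i\fl{p^ja_i}=\Big\lfloor\sum_i\{p^ja_i\}\Big\rfloor.$$
It vanishes for large $j$, and we put $c(a)=\sum_{j\geq1}c_j(a)$.
\end{defi}

Let $B=k[x_1^{\pm1},\dots,x_d^{\pm1}]$, and let $B_\perf$ be its perfect closure. The ring $W_n(B_\perf)$ is a free $W_nk$-module on the Teichm\"uller lifts of the monomials with exponents in $\Z[1/p]^d$. We still denote these lifts by $x^v$. Since $B_\perf$ is perfect, $[f]^\theta$ makes sense for every nonnegative $\theta\in\Z[1/p]$.

\begin{lem}
\label{expand}
Let $\theta\in\Z[1/p]\cap[0,1)$. In $W_n(B_\perf)$ we have
$$[f]^\theta=\sum_{|b|=\theta}\gamma(b)\,x^{u(b)},$$
where $b$ runs over the nonnegative vectors in $\Z[1/p]^h$, the exponents $u(b)$ are distinct, and $\gamma(b)$ is a unit times $p^{c(b)}$.
\end{lem}

\begin{proof}
The element $\sum_ix^{u_i/p^N}$ is congruent to $[f]^{1/p^N}$ modulo $p$. For $N$ large, $p^N\theta$ is an integer divisible by $p^{n-1}$, so that
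$$[f]^\theta=\Big(\sum_ix^{u_i/p^N}\Big)^{p^N\theta}.$$
The exponents $u(b)$ are distinct by (\ref{indep}). Given $b$, take $N$ so large that $p^Nb$ is integral. Then $\gamma(b)=(p^N\theta)!/\prod_i(p^Nb_i)!$, and the valuation of this integer is $c(b)$ by Legendre's formula.
\end{proof}

\begin{propo}
\label{crit}
Let $a$ be a nonnegative vector in $\Z[1/p]^h$ with $t=|a|<1$. Assume that
\begin{itemize}
\item[i/] every coordinate of $u(a)$ is less than $1$;
\item[ii/] $c_1(a)+\dots+c_j(a)<j$ for every $j\geq1$ such that $c_j(a)=0$.
\end{itemize}
Then $(f,t)$ is $(n,e)$-split for $n=c(a)+1$ and all $e\geq1$.
\end{propo}

\begin{proof}
Put $t_j=\fl{p^jt}/p^j$ and $v=u(a)-(1,\dots,1)$. We compute local cohomology over the polynomial ring. Thus $H^d_\m(M_n(p^et))$ is a quotient of the group of Witt vectors
$$w=\sum_{j=0}^{n-1}V^j\big[f^{-\fl{p^{j+e}t}}g_j\big],\qquad g_j\in B.$$
The kernel of the quotient map is generated by those $w$ for which some variable $x_i$ has nonnegative exponents in all the $g_j$.

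In the Witt vectors of the perfect closure of $K$, we have $V^j[g]=p^j[g^{1/p^j}]$. Hence
$$[f]^tF^{-e}(w)=\sum_jp^j[f]^{t-t_{j+e}}\big[g_j^{1/p^{j+e}}\big]\in W_n(B_\perf).$$
Let $\ell_e(w)\in W_nk$ be the coefficient of $x^v$ in this element; it is additive in $w$. If $x_i$ has nonnegative exponents in all the $g_j$, the same holds in $[f]^tF^{-e}(w)$. Since all coordinates of $v$ are negative by {\it i/}, we then have $\ell_e(w)=0$. We obtain, for $e\geq0$, additive maps
$$\ell_e:H^d_\m(M_n(p^et))\to W_nk,\qquad \ell_e\circ F^e=\ell_0.$$

Let us show that $\ell_0$ factors through $\rho$. By right exactness of $H^d_\m$ and descending induction on $j$, the kernel of $\rho$ is generated as a group by the classes of the elements
$$w=V^j\big[f^{-\fl{p^jt}}\alpha x^\nu\big],\qquad 1\leq j<n,\quad \alpha\in k,\quad \nu\in\Z^d.$$
For such an element, $\ell_0(w)$ is $p^j[\alpha^{1/p^j}]$ times the coefficient of $x^{v-\nu/p^j}$ in $[f]^{t-t_j}$. By Lemma \ref{expand}, it vanishes unless there is a nonnegative vector $b$ with
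$$|b|=t-t_j,\qquad u(b)=v-\nu/p^j,$$
and in that case it is divisible by $p^{j+c(b)}$.

Suppose that such a $b$ exists. Then $\sum_ip^j(a_i-b_i)(u_i,1)$ is an integral vector. Its coefficients $p^j(a_i-b_i)$ lie in $\Z[1/p]$, so (\ref{indep}) forces them to be integers. Consequently $c_i(a)=c_i(b)$ for all $i\geq j$. On the other hand $p^j|b|<1$, whence $c_j(a)=c_j(b)=0$. Assumption {\it ii/} now gives
$$j+c(b)\geq j+\sum_{i>j}c_i(a)>c(a)=n-1.$$
Thus $\ell_0(w)=0$, and $\ell_0=\ell\circ\rho$ for an additive map $\ell$ on $H^d_\m(A)$.

The socle of $H^d_\m(A)$ is generated by the class $\eta$ of $(x_1\cdots x_d)^{-1}$. Using its Teichm\"uller lift, we find $\ell(\eta)=\gamma(a)$. This is a unit times $p^{n-1}$, hence nonzero. Finally, $\rho(\Ker F^e)$ is an $A$-submodule of $H^d_\m(A)$ on which $\ell$ vanishes. It does not contain $\eta$, so it is zero.
\end{proof}

\section{Threshold one, non-isolated case.}
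\label{nonisol}

We fix the integers
$$(q,r)=(p-1,p-2)\ \mbox{ if }p\geq3,\qquad (q,r)=(3,1)\ \mbox{ if }p=2.$$
In both cases $q\geq2$ is prime to $p$, $r\geq1$, and
\begin{equation}
\label{cy}
q+1+pr=pq.
\end{equation}
We take $d=r+3$, call the variables $s,x,y,z_1,\dots,z_r$, and set
$$f=x^p+sy^{pq}+z_1^q+\dots+z_r^q.$$
The nonzero partial derivatives are $y^{pq}$ and the $qz_i^{q-1}$, so the singular locus of $f=0$ is the $s$-axis. As $R$ is a hypersurface of dimension $r+2\geq3$, it is normal.

The purpose of this section is the following result.

\begin{theo}
\label{main}
The ring $R$ is not quasi-$F$-split, but $\qfpt(f)=1$. More precisely, $(f,1-2p^{-L})$ is $(L,e)$-split for all $L\geq1$ and $e\geq1$.
\end{theo}

We begin with the hypersurface. Two gradings are enough to show that Frobenius kills a suitable class.

\begin{lem}
\label{nonsplit}
For every $n\geq1$, there is a class $\xi\in H^{d-1}_\m(W_nR)$ such that $F\xi=0$ and $\rho(\xi)\neq0$.
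\end{lem}

\begin{proof}
We may work with $S=k[s,x,y,z_1,\dots,z_r]/(f)$. This ring is free over $k[s,y,z_1,\dots,z_r]$, with basis $1,x,\dots,x^{p-1}$. We compute local cohomology with the \v{C}ech complex on the parameters $s,y,z_1,\dots,z_r$. The space $H=H^{d-1}_\m(S)$ then has the basis
$$x^is^{-\alpha}y^{-\beta}z_1^{-\gamma_1}\cdots z_r^{-\gamma_r},\qquad 0\leq i<p,\quad \alpha,\beta,\gamma_l\geq1.$$
Give $S$ the $\Z^2$-grading
$$\deg x=(q,0),\quad \deg y=(1,1),\quad \deg z_l=(p,0),\quad \deg s=(0,-pq),$$
for which $f$ is homogeneous. By (\ref{cy}), the first degree of a basis element is
$$iq-\beta-p\sum_l\gamma_l\leq(p-1)q-1-pr=0.$$
Equality forces $\beta=1$, and the second degree is then $\alpha pq-1$, which is prime to $p$. Hence, with $\delta=(0,pq-1)$,
\begin{equation}
\label{van}
H_{p^j\delta}=0\qquad\mbox{for all }j\geq1.
\end{equation}

The monomial $g=x^{p-1}/(syz_1\cdots z_r)$ has degree $\delta$. Let $\xi$ be the class of $[g]$; then $\rho(\xi)\neq0$.

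Say that a Witt vector $(a_0,\dots,a_{n-1})$ over a graded ring has weight $\epsilon\in\Z^2$ if each $a_j$ is homogeneous of degree $p^j\epsilon$. The addition polynomials being isobaric, the vectors of weight $\epsilon$ form a subcomplex $\mathcal C_n(\epsilon)$ of the \v{C}ech complex of $W_nS$. There are exact sequences of complexes
$$0\to\mathcal C_{n-1}(p\epsilon)\xrightarrow{V}\mathcal C_n(\epsilon)\xrightarrow{\rho}\mathcal C_1(\epsilon)\to0,$$
and the top cohomology of $\mathcal C_1(\epsilon)$ is $H_\epsilon$. By (\ref{van}) and induction on $n$, the top cohomology of $\mathcal C_n(p^j\delta)$ vanishes for all $j\geq1$. Since $F[g]=[g^p]$ has weight $p\delta$, it is a coboundary, and $F\xi=0$.
\end{proof}

We can now turn to the pairs.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{nonsplit} shows that $R$ is not quasi-$F$-split. For the rest we apply Proposition \ref{crit}, with $h=r+2$.

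Condition (\ref{indep}) holds. Indeed, in a linear relation modulo $p$, the coordinate corresponding to $s$ shows that the coefficient of the second vector is zero. The coordinates corresponding to the $z_l$ do the same for the last $r$ vectors, as $p\nmid q$. The final coordinate then shows that the first coefficient is zero.

Let
$$\lambda=\Big(\frac1p,\frac1{pq},\frac1q,\dots,\frac1q\Big),$$
so that $\sum\lambda_i=1$ by (\ref{cy}). Write $\langle y\rangle$ for the representative of $y$ modulo $\Z$ in $(0,1]$. For every $j\geq1$ we have
\begin{equation}
\label{two}
\sum_i\langle p^j\lambda_i\rangle=1+\Big\langle\frac{p^{j-1}}q\Big\rangle+r\Big\langle\frac{p^j}q\Big\rangle=2.
\end{equation}
For odd $p$, this is because $p\equiv1\bmod q$ and $r+1=q$. For $p=2$, the last two terms are $\frac13$ and $\frac23$ in some order.

Fix $L\geq1$, and let $a_i=\lambda_i-p^{-L}\langle p^L\lambda_i\rangle$. This is the largest element of $p^{-L}\Z$ which is strictly less than $\lambda_i$, and it is nonnegative. By (\ref{two}), $|a|=1-2p^{-L}$. The coordinates of $u(a)$ are
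$$a_2,\quad pa_1,\quad pqa_2,\quad qa_3,\ \dots,\ qa_{r+2},$$
and they are all less than $1$.

It remains to compute the carries. For $j\geq L$ the vector $p^ja$ is integral, so $c_j(a)=0$. For $1\leq j<L$, the integer $\fl{p^ja_i}$ is the largest integer strictly less than $p^j\lambda_i$. Therefore
$$\{p^ja_i\}=\langle p^j\lambda_i\rangle-p^{j-L}\langle p^L\lambda_i\rangle.$$
By (\ref{two}), the sum of these numbers is $2-2p^{j-L}\in[1,2)$, and $c_j(a)=1$. Thus $c_j(a)$ vanishes only for $j\geq L$, and for such $j$ we have $c_1(a)+\dots+c_j(a)=L-1<j$.

Proposition \ref{crit} shows that $(f,1-2p^{-L})$ is $(L,e)$-split for every $e$. Letting $L$ tend to infinity gives $\qfpt(f)=1$.
\end{proof}

\begin{rem}
The length $L$ is the least possible. For $n<L$ we have $2p^{-L}\leq p^{-n}$, so $(f,1-2p^{-L})$ is not $(n,1)$-split, by Lemma \ref{basic} iii/ and Lemma \ref{nonsplit}.
\end{rem}

\section{Threshold one, isolated case.}
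\label{isolsec}

In this section we assume that $d\geq3$ and that the Tjurina number
$$\tau=\dim_kA\Big/\Big(f,\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_d}\Big)$$
is finite. Thus $D$ is a smooth divisor on the punctured spectrum $U=\Spec A\setminus\{\m\}$. We are going to prove:

\begin{theo}
\label{isol}
Exactly one of the following holds.
\begin{itemize}
\item[i/] The ring $R$ is $(\tau+1)$-quasi-$F$-split, and $\qfpt(f)=1$.
\item[ii/] The ring $R$ is not quasi-$F$-split, and $(f,1-p^{-\tau-1})$ is not $(n,1)$-split for any $n$. In particular $\qfpt(f)\leq1-p^{-\tau-1}$.
\end{itemize}
\end{theo}

The proof will be given at the end of the section. We first rewrite the splitting condition in terms of differential forms, following \cite{KTT}. All sheaves are on $U$, and we abbreviate $H^{d-2}(U,\cdot)$ to $H(\cdot)$.

For $m\in\Z$, let $\Omega(m)=\Omega^1_U(\log D)(mD)$, and let $Z(m)\subset\Omega(m)$ be the subsheaf of closed forms. We use two standard facts. The first is the logarithmic Cartier isomorphism \cite[Theorem 7.2]{Ka}, in the twisted form of \cite[Section 3]{Ha}: the Cartier operator gives an exact sequence
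\begin{equation}
\label{cartier}
\cO_U(mD)\xrightarrow{d}Z(m)\xrightarrow{C}\Omega(\fl{m/p})\to0.
\end{equation}
The second is due to Serre \cite{Se}: the map
$$\sigma_n:W_nK\to\Omega^1_K,\qquad (a_0,\dots,a_{n-1})\mapsto\sum_ja_j^{p^{n-1-j}-1}da_j,$$
is additive, with kernel $F(W_nK)$. Its values are closed forms. The formula shows that $\sigma_{n+1}\circ V=\sigma_n$, and that $C\circ\sigma_{n+1}$ is $\sigma_n$ composed with truncation.

Fix $t\in\Q$. Let $\cM_n(t)$ be the sheaf on $U$ defined by $M_n(t)$, so that $H^d_\m(M_n(t))=H^{d-1}(U,\cM_n(t))$. We put
$$B_n=\sigma_n(\cM_n(pt))\subset Z(\fl{p^nt}).$$
A vector $w\in W_nK$ is a local section of $\cM_n(t)$ if and only if $Fw$ is a local section of $\cM_n(pt)$, as one sees by comparing orders along divisors. We therefore have exact sequences
\begin{equation}
\label{serre}
0\to\cM_n(t)\xrightarrow{F}\cM_n(pt)\xrightarrow{\sigma_n}B_n\to0.
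\end{equation}
The maps $\rho$, $\rho$ and $C^{n-1}$ form a morphism from the sequence for $n$ to the sequence for $1$.

\begin{defi}
A class $\beta\in H(B_n)$ is {\rm essential} if $C^{n-1}\beta$ has nonzero image under the connecting map $H(B_1)\to H^{d-1}(U,\cM_1(t))$. We write
$$\iota:H(B_n)\to H(\Omega(\fl{p^nt}))$$
for the map induced by inclusion.
\end{defi}

By the long exact sequence of (\ref{serre}), the pair $(f,t)$ fails to be $(n,1)$-split exactly when $H(B_n)$ contains an essential class. The next lemma shows how a failure at one length propagates to all lengths.

\begin{lem}
\label{extend}
Suppose that for some $n$ there is an essential class $\beta\in H(B_n)$ with $\iota\beta=0$. Then $(f,t)$ is not $(n',1)$-split for any $n'$.
\end{lem}

\begin{proof}
Let $m=\fl{p^{n+1}t}$, so that $\fl{m/p}=\fl{p^nt}$. The operator $C$ maps $B_{n+1}$ onto $B_n$, and $B_{n+1}$ contains $d\cO_U(mD)$. By (\ref{cartier}), $B_{n+1}$ is the inverse image of $B_n$ in $Z(m)$. This gives an exact sequence
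$$0\to B_{n+1}\to B_n\oplus Z(m)\to\Omega(\fl{p^nt})\to0,$$
with maps $\omega\mapsto(C\omega,\omega)$ and $(\omega_1,\omega_2)\mapsto\omega_1-C\omega_2$.

The class $(\beta,0)$ maps to zero, so it comes from some $\beta'\in H(B_{n+1})$. Since $C\beta'=\beta$, the class $\beta'$ is essential. Its image in $H(Z(m))$ is zero, so $\iota\beta'=0$. By induction there are essential classes for all $n'\geq n$, and applying $C$ gives essential classes for $n'<n$.
\end{proof}

The hypothesis on the singular locus also controls the target of $\iota$.

\begin{lem}
\label{tjurina}
The $k$-vector space $H(\Omega(-1))$ has dimension $\tau$.
\end{lem}

\begin{proof}
The sheaf $\Omega(-1)$ is generated by $f\Omega^1_U$ and $df$. Since $f$ and $df$ have no common zero on $U$, we have an exact sequence
$$0\to\cO_U\to\Omega^1_U\oplus\cO_U\to\Omega(-1)\to0,$$
with maps $1\mapsto(df,-f)$ and $(\omega,g)\mapsto f\omega+g\,df$. The middle term is free, and $H^{d-2}(U,\cO_U)=0$ because $d\geq3$. Hence $H(\Omega(-1))$ is the submodule of $H^{d-1}(U,\cO_U)=H^d_\m(A)$ annihilated by $f$ and its partial derivatives. By Matlis duality, its length is $\tau$.
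\end{proof}

\begin{proof}[Proof of Theorem \ref{isol}]
Put $N=\tau+1$. If $R$ is $N$-quasi-$F$-split, then {\it i/} holds by Lemma \ref{basic} {\it iii/}. Assume that it is not, and take $t=-p^{-N}$. By Lemma \ref{basic}, the pair $(f,t)$ is not $(N,1)$-split. So there is an essential class $\beta_N\in H(B_N)$. The classes
$$\beta_n=C^{N-n}\beta_N\in H(B_n),\qquad 1\leq n\leq N,$$
are essential as well.

For $0\leq j\leq N$ we have $\fl{p^jt}=-1$. Thus, for $n\leq N$, the sheaf $\cM_n(pt)$ consists of the Witt vectors with all components in $\cO_U(-D)$. The identity $\sigma_{n+1}\circ V=\sigma_n$ gives inclusions
$$B_1\subset B_2\subset\dots\subset B_N\subset\Omega(-1).$$
These are inclusions of sheaves of $k$-vector spaces. Indeed $k$ is perfect, and $\alpha\sigma_n(w)=\sigma_n([\alpha^{1/p^{n-1}}]w)$ for $\alpha\in k$.

By Lemma \ref{tjurina}, the $N$ vectors $\iota\beta_1,\dots,\iota\beta_N$ are linearly dependent. Hence there are $n\leq N$ and $\alpha_i\in k$ such that
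$$\iota\beta_n=\sum_{i<n}\alpha_i\,\iota\beta_i.$$
Map the $\beta_i$ to $H(B_n)$ by the inclusions above, and set
$$\beta=\beta_n-\sum_{i<n}\alpha_i\beta_i\in H(B_n).$$
Then $\iota\beta=0$. The operator $C^{n-1}$ kills $B_i$ for $i<n$, so $C^{n-1}\beta=\beta_1$, and $\beta$ is essential.

Lemma \ref{extend} now shows that $(f,-p^{-N})$, and hence $(f,1-p^{-N})$, is not $(n',1)$-split for any $n'$. By Lemma \ref{basic} {\it ii/} we get $\qfpt(f)\leq1-p^{-N}$. In particular $R$ is not quasi-$F$-split, and {\it ii/} holds.
\end{proof}

\section{Cyclic covers.}

We finish by stating the two theorems without reference to pairs. Assume that $k$ is algebraically closed. For an integer $m\geq2$ prime to $p$, let
$$R_m=A[w]/(w^m-f).$$
This is a Gorenstein local ring of dimension $d$. The following lemma is the usual comparison between a pair and its cyclic cover; we include the short argument.

\begin{lem}
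\label{cover}
The ring $R_m$ is $n$-quasi-$F^e$-split if and only if $(f,1-\frac1m)$ is $(n,e)$-split.
\end{lem}

\begin{proof}
The group $\mu_m$ acts on $R_m$ through $w$. It decomposes $W_nR_m$ into eigenspaces for the characters $\zeta\mapsto[\zeta]^i$. A Witt vector lies in the $i$-th eigenspace when, for each $j$, its $j$-th component lies in $w^{ip^j}f^{-\fl{ip^j/m}}A$. So this eigenspace is $[w]^iM_n(i/m)$. The map $F^e$ sends it to the eigenspace of index $ip^e$. As $p$ is invertible modulo $m$, the kernel of $F^e$ on $H^d_\m(W_nR_m)$ is the sum of its eigenspaces.

The image of this kernel under $\rho$ is an $R_m$-submodule of $H^d_\m(R_m)$. It is nonzero if and only if it contains the socle, which is generated by $w^{m-1}/(x_1\cdots x_d)$. Only the eigenspace of index $m-1$ need therefore be tested, and this is the stated condition.
\end{proof}

Theorem \ref{isol} extends the phenomenon found in \cite{TY} for supersingular quartics to all normal isolated hypersurface singularities, for exponents prime to $p$.

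\begin{coro}
Suppose that $d\geq3$, that $f$ has finite Tjurina number $\tau$, and that $R$ is not quasi-$F$-split. Then $R_m$ is not quasi-$F$-split for any $m>p^{\tau+1}$ prime to $p$.
\end{coro}

\begin{proof}
Combine Theorem \ref{isol} {\it ii/}, Lemma \ref{basic} {\it ii/} and Lemma \ref{cover}.
\end{proof}

Theorem \ref{main} shows that the conclusion can fail for every $m$ when the singular locus is a line.

\begin{coro}
Let $f$ be the polynomial of Section \ref{nonisol}. For every $m\geq2$ prime to $p$, the ring $R_m$ is quasi-$F$-split, although $R$ is not. Its height $n_m$ satisfies
$$\log_pm<n_m\leq\lceil\log_p(2m)\rceil.$$
\end{coro}

\begin{proof}
If $p^L\geq2m$, then $1-\frac1m\leq1-2p^{-L}$, and $(f,1-\frac1m)$ is $(L,1)$-split by Theorem \ref{main}. If $p^n\leq m$, it is not $(n,1)$-split, by Lemma \ref{basic} {\it iii/} and Lemma \ref{nonsplit}. Lemma \ref{cover} gives the result.
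\end{proof}

\end{document}
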